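\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\operatorname{Bin}}

\begin{document}

\begin{center}
{\LARGE A short proof of the quasispecies theorem\\[4pt]
for the Wright--Fisher model\\[6pt]
on the sharp peak landscape}

\bigskip
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
We study the equilibrium of the Wright--Fisher model on the sharp peak
landscape. A theorem of Dalmau, building on work of Cerf, gives the limiting
frequency of every Hamming class on both sides of a critical curve.
We give a short and self-contained proof of the whole theorem, critical curve
included. It rests on the balance of the stationary probability flux across
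each value of the number of master sequences.
\end{abstract}

\section{Introduction}
In Eigen's model of molecular evolution~\cite{Eigen}, an infinite population of
sequences replicates with errors. On the sharp peak landscape a single
genotype, the master sequence, has a selective advantage. If errors are rare
enough, it keeps a positive frequency and is surrounded by its close mutants;
this structure is called a quasispecies. Beyond an error threshold the
structure disappears.

A finite population can also lose the master sequence by chance, and it must
then find it again by mutation. Nowak and Schuster~\cite{NS} described finite
populations with a birth and death chain. Cerf located the curve along which
loss and rediscovery balance, for the Moran model~\cite{CerfM} and for the
Wright--Fisher model~\cite{CerfWF}. The frequencies of all the Hamming classes
were then obtained by Cerf and Dalmau~\cite{CD} for the first model and by
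Dalmau~\cite{DWF} for the second. This last result is the one we reprove.

The proof in~\cite{DWF} encloses the process between two monotonically coupled
chains, establishes a multidimensional large deviations principle for them, and
controls their excursions in the manner of Freidlin and Wentzell~\cite{FW}.
It takes the persistence and discovery times of the master sequence
from~\cite{CerfWF}, and it leaves the disordered case as an extension of that
paper. A later proof~\cite{Dclass} covers class-dependent landscapes, with
uniform estimates in place of monotonicity, and it also follows the
Freidlin--Wentzell scheme. Part~IV of the monograph~\cite{book}, of which we
have seen only a summary, is devoted to a proof for the Wright--Fisher model
as well.

We work directly with the stationary chain. The main observation is that the
balance equation of a birth and death chain survives for the Wright--Fisher
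model as an inequality. It bounds the probability of having $j$ master
sequences in terms of the probabilities of having more than $j$, and a maximum
principle extracts the exact exponent from it. We therefore need no bounding
processes, no multidimensional large deviations, no decomposition into
excursions and no estimate of the persistence time. No result of the works
above is used.

Several ingredients are borrowed. The comparison of loss with rediscovery and
the function $\psi$ are due to Cerf~\cite{CerfM,CerfWF}, and the function $V$
below is a Freidlin--Wentzell quasipotential. The fixed point $\rho^*$ was
computed in~\cite{CD}. Section~\ref{reduction} is a concrete form of the
classical fact that limits of invariant measures are invariant for the
unperturbed dynamics~\cite{Kifer}. The balance of flux across a cut is
standard~\cite{Kelly}, and Puhalskii~\cite{Puh} uses a version of it on the
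large deviations scale. We also use Kac's recurrence identity~\cite{Kac}, the
fourth moment method~\cite{Berger}, and the explicit law of a mutating lineage,
as in Berger and Cerf~\cite{BC}. What we need from each of these is proved on
the spot.

Section~\ref{result} states the theorem, and the three sections after it
contain the proof.

\section{Main Result}\label{result}
We recall the model and the theorem, outline the argument, and fix the notation
for the stationary chain.

\subsection{The Wright--Fisher model}
A chromosome is a word of length $\ell$ over an alphabet $\cA$ with
$\kappa\geq2$ letters, and a population is an element of $(\cA^\ell)^m$.
The master sequence $w^*\in\cA^\ell$ has fitness $\sigma>1$, and every other
chromosome has fitness $1$. Let $q\in\,]0,1-1/\kappa[\,$.
The Wright--Fisher model is the Markov chain $(X_n)_{n\geq0}$ in which, given
$X_n$, the $m$ members of $X_{n+1}$ are produced independently as follows.
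A parent is drawn from $X_n$ with probability proportional to its fitness, and
it is copied. Each letter of the copy mutates with probability $q$,
independently of the others, into one of the $\kappa-1$ other letters, chosen
uniformly.

\subsection{Main result}
We call a locus of a chromosome \emph{wrong} if its letter differs from that of
$w^*$. The Hamming class $k$ consists of the chromosomes with exactly $k$ wrong
loci, and $N_k(x)$ is the number of members of the population $x$ in this class.
For $p,t\in[0,1]$, $a>0$ and $k\geq0$, let
\begin{gather*}
I(p,t)=t\ln\frac tp+(1-t)\ln\frac{1-t}{1-p}\,,\\
\rho^*_k=(\sigma e^{-a}-1)\frac{a^k}{k!}\sum_{i\geq1}\frac{i^k}{\sigma^i}\,,
\qquad
\rho=\max(\rho^*_0,0)=\max\Big(\frac{\sigma e^{-a}-1}{\sigma-1},0\Big)\,,\\
\psi(a)=\inf\ \sum_{k=0}^{d-1}\bigg[
I\Big(\frac{\sigma s_k}{(\sigma-1)s_k+1},\gamma_k\Big)
+\gamma_kI\Big(e^{-a},\frac{s_{k+1}}{\gamma_k}\Big)\bigg]\,.
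\end{gather*}
The infimum is over $d\geq1$ and $s_k,\gamma_k\in[0,1]$ with $s_0=\rho$,
$s_d=0$ and $s_{k+1}\leq\gamma_k$. A term with a vanishing prefactor is zero.
This is the function $\psi$ of~\cite{CerfWF}.\footnote{In the arXiv text
of~\cite{DWF} the formula is reproduced with two misprints: the sum starts at
$k=1$, and the denominator has $-1$ in place of $+1$.}
We read $\alpha\psi(a)$ as $0$ when $\psi(a)=0$, even if $\alpha=+\infty$.

\begin{theorem}[Dalmau~\cite{DWF}; Cerf~\cite{CerfWF} for $k=0$]\label{main}
Consider the regime
$$\ell,m\to+\infty\,,\qquad q\to0\,,\qquad
\ell q\to a\in\,]0,+\infty[\,,\qquad \frac m\ell\to\alpha\in[0,+\infty]\,.$$
For every $k\geq0$,
$$\lim_{n\to\infty}E\Big(\frac{N_k(X_n)}m\Big)\ \longrightarrow\
\begin{cases}
\ 0&\text{if }\ \alpha\psi(a)<\ln\kappa\,,\\
\ \rho^*_k&\text{if }\ \alpha\psi(a)>\ln\kappa\,,
\end{cases}$$
and in both cases $\lim_{n\to\infty}\operatorname{Var}(N_k(X_n)/m)\to0$.
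\end{theorem}

\subsection{Sketch of proof}
Comparing two successive generations at equilibrium, we show that the frequency
of the master sequence is close to $0$ or to $\rho$, and that it determines the
frequencies of the other classes. It remains to choose between $0$ and $\rho$.

Let $\Phi_0$ be the equilibrium probability that the master sequence is lost at
a given step. Up to subexponential factors, we prove three estimates.
First, $\Phi_0$ is at most $e^{-m\psi(a)}$, and so is the probability of a small
positive frequency. Second, $\Phi_0$ is at least $e^{-m\psi(a)}$ times the
probability of a frequency close to $\rho$. Third, the probability that the
master sequence is absent is $\kappa^\ell\Phi_0$. The first and third estimates
exclude $0$ when $\alpha\psi(a)>\ln\kappa$. The second and third exclude $\rho$
when $\alpha\psi(a)<\ln\kappa$.

\subsection{The stationary process}
All the transition probabilities of $(X_n)_{n\geq0}$ are positive, so the law of
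$X_n$ converges to the unique invariant probability measure. From now on $P$ and
$E$ refer to the chain started from this measure, and $P_x$ and $E_x$ to the
chain started from $x$. We set
$$\xi_k=\frac{N_k(X_0)}m\,,\qquad Y_n=N_0(X_n)\,,\qquad \nu(j)=P(Y_0=j)\,.$$
Since $0\leq\xi_k\leq1$, theorem~\ref{main} says exactly that $\xi_k$ converges
in probability, to $0$ in the first case and to $\rho^*_k$ in the second.
Limits and the symbol $o(\cdot)$ refer to the regime of the theorem, and
``asymptotically'' means far enough along this regime.

The \emph{flux} across the level $j$ is
\begin{equation}\label{flux}
\Phi_j=P(Y_0\leq j<Y_1)=P(Y_1\leq j<Y_0)\,.
\end{equation}
The two expressions agree because, by stationarity, both are equal to
$P(Y_0\leq j)-P(Y_0\leq j,\,Y_1\leq j)$. We never need $(Y_n)_{n\geq0}$ to be a
Markov chain, since all our transition estimates are uniform in the underlying
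population.

\section{Reduction to the master sequence}\label{reduction}
For a sequence $r=(r_k)_{k\geq0}$ of non-negative numbers, let
$$G_k(r)=\frac{e^{-a}}{(\sigma-1)r_0+1}\bigg((\sigma-1)r_0\frac{a^k}{k!}
+\sum_{b=0}^kr_b\frac{a^{k-b}}{(k-b)!}\bigg)\,.$$
This depends only on $r_0,\dots,r_k$. In particular $G_0(r)=F(r_0)$, where
$$F(s)=\frac{\sigma e^{-a}s}{(\sigma-1)s+1}\,.$$
The map $F$ is increasing on $[0,1]$, it fixes $0$ and $\rho$, and for $s>0$ the
difference $F(s)-s$ has the sign of $\rho-s$.

\begin{lemma}\label{onestep}
Fix $k\geq0$. Under $P_x$ the variable $N_k(X_1)$ has a binomial law
$\Bin(m,p_k(x))$, and uniformly in $x$,
$$p_k(x)=G_k\big(N_0(x)/m,\dots,N_k(x)/m\big)+o(1)\,.$$
\end{lemma}
\begin{proof}
The children are independent and identically distributed, so the law is
binomial. With $r_b=N_b(x)/m$, a parent is drawn from the class $b$ with
probability $r_b/((\sigma-1)r_0+1)$, multiplied by $\sigma$ if $b=0$.
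If $b>k$, fix $k+1$ wrong loci of the parent. The child can be in the class $k$
only if one of them mutates, which has probability at most $(k+1)q$.
If $b\leq k$, then outside an event of probability at most $kq$ no wrong locus
mutates, and the class of the child is $b$ plus the number of mutations at the
other loci. This number has law $\Bin(\ell-b,q)$, which converges to the Poisson
law of parameter $a$.
\end{proof}

A $\Bin(m,p)$ variable has variance at most $m$, so the lemma implies that
$E|N_k(X_1)/m-G_k(\xi)|\to0$. As $N_k(X_1)/m$ has the same law as $\xi_k$, we
get, for every real number $y$,
\begin{equation}\label{stat}
E|\xi_k-y|=E|G_k(\xi)-y|+o(1)\,.
\end{equation}

\begin{proposition}\label{two}
For every $\delta>0$, we have
$P(\xi_0>\delta,\ |\xi_0-\rho|>\delta)\to0$.
\end{proposition}
\begin{proof}
The point $F(s)$ lies between $s$ and $\rho$, hence
$|F(s)-s|=|s-\rho|-|F(s)-\rho|$. By~\eqref{stat} with $k=0$ and $y=\rho$, we have
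$E|F(\xi_0)-\xi_0|\to0$. This suffices, because the continuous function
$|F(s)-s|$ vanishes on $[0,1]$ only at $0$ and $\rho$.
\end{proof}

\begin{proposition}\label{classes}
Let $r=0$, or let $\sigma e^{-a}>1$ and $r=(\rho^*_k)_{k\geq0}$.
If $\xi_0\to r_0$ in probability, then $\xi_k\to r_k$ in probability for every
$k\geq0$.
\end{proposition}
\begin{proof}
We first check that $G_k(r)=r_k$. This is clear if $r=0$. In the other case
$(\sigma-1)r_0+1=\sigma e^{-a}$, and the binomial formula gives
$$G_k(r)=\frac{\sigma e^{-a}-1}{\sigma}\,\frac{a^k}{k!}
\bigg(1+\sum_{i\geq1}\frac{(i+1)^k}{\sigma^i}\bigg)=\rho^*_k\,.$$
Let $k\geq1$ and suppose that $\xi_b\to r_b$ in probability for $b<k$.
By bounded convergence we may replace $G_k(\xi)$ by
$G_k(r_0,\dots,r_{k-1},\xi_k)$ in~\eqref{stat}. This is an affine function of
$\xi_k$ which fixes $r_k$ and has a slope in $[0,e^{-a}]$. Thus
$$E|\xi_k-r_k|\leq e^{-a}E|\xi_k-r_k|+o(1)\,,$$
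and $E|\xi_k-r_k|\to0$. We conclude by induction on $k$.
\end{proof}

\section{Bounds on the invariant measure}
Throughout this section $\sigma e^{-a}>1$, so that $0<\rho<1$, and we write
$\psi$ for $\psi(a)$. After a preliminary step, we prove the three estimates
announced in the sketch.

\subsection{The cost of a transition}
For $s,t\in[0,1]$, let $c(s,t)=I(F(s),t)$. This function is non-negative, it
vanishes only when $t=F(s)$, and it is finite and continuous on
$]0,1]\times[0,1]$. On the set $t\leq p$, the function $I(p,t)$ increases with
$p$ and decreases with $t$. Therefore
\begin{equation}\label{mono}
t'\leq t\leq F(s)\ \text{ and }\ s\leq s'\quad\Longrightarrow\quad
c(s,t)\leq c(s',t')\,.
\end{equation}
The \emph{cost} of a path $s_0,\dots,s_d$ in $[0,1]$ is
$\sum_{k<d}c(s_k,s_{k+1})$.

\begin{lemma}\label{psi}
The number $\psi$ is the infimum of the costs of the paths from $\rho$ to $0$,
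and $0<\psi<+\infty$.
\end{lemma}
\begin{proof}
Let $f=\sigma s/((\sigma-1)s+1)$, so that $F(s)=fe^{-a}$. For $\gamma\in[t,1]$,
the quantity $I(f,\gamma)+\gamma I(e^{-a},t/\gamma)$ equals
$$t\ln\frac t{F(s)}+(\gamma-t)\ln\frac{\gamma-t}{f-F(s)}
+(1-\gamma)\ln\frac{1-\gamma}{1-f}\,.$$
By convexity of $u\ln u$, it is minimal when $(\gamma-t,1-\gamma)$ is
proportional to $(f-F(s),1-f)$, and its value is then $c(s,t)$. This proves the
first claim, and it gives $\psi\leq c(\rho,0)<+\infty$. Every path from $\rho$
to $0$ has a step from $]\rho/2,1]$ to $[0,\rho/2]$, so~\eqref{mono} yields
$\psi\geq c(\rho/2,\rho/2)>0$.
\end{proof}

\begin{lemma}\label{ld}
Let $\delta>0$. Uniformly over $\delta m\leq i\leq m$, $0\leq j\leq m$ and the
populations $x$ with $N_0(x)=i$,
$$P_x(Y_1=j)=\exp\big(-m\,c(i/m,j/m)+o(m)\big)\,.$$
\end{lemma}
\begin{proof}
With $p=p_0(x)$, we have the identity
$$P\big(\Bin(m,p)=j\big)=e^{-mI(p,j/m)}\,P\big(\Bin(m,j/m)=j\big)\,.$$
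The last factor lies in $[1/(m+1),1]$, since $j$ is the mode of $\Bin(m,j/m)$.
Moreover $p=F(i/m)+o(1)$ with $F(\delta)\leq F(i/m)\leq e^{-a}$, and $I$ is
uniformly continuous on $K\times[0,1]$ for every compact $K\subset\,]0,1[\,$.
\end{proof}

\subsection{Upper bound on the flux}
Below $\rho m$, a positive number of master sequences increases with a
probability bounded away from zero. The flux across such a level therefore
controls its mass.

\begin{lemma}\label{up}
Let $0<\delta<\rho$. Asymptotically, for $1\leq j\leq(\rho-\delta)m$,
$$\nu(j)\leq20\,\Phi_j\,,\qquad \Phi_{j-1}\leq21\,\Phi_j\,.$$
\end{lemma}
\begin{proof}
Let $N_0(x)=j$. Counting only the exact copies of master sequences,
$$p_0(x)\geq\frac{\sigma(1-q)^\ell}{(\sigma-1)(\rho-\delta)+1}\cdot\frac jm\,.$$
The first factor has a limit larger than $1$. So asymptotically
$P_x(Y_1>j)\geq P(D>0)$, where $D+j$ has law $\Bin(m,j/m)$. The variable $D$ is
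centred, its variance is $v=j(1-j/m)\geq1/2$, and
$E(D^4)\leq3v^2+v\leq5v^2$. The inequalities of H\"older and Cauchy--Schwarz give
$$v^3\leq E(D^4)\,(E|D|)^2=4E(D^4)\,E(D1_{D>0})^2\leq20\,v^3P(D>0)\,.$$
Hence $\Phi_j\geq P(Y_0=j<Y_1)\geq\nu(j)/20$. Finally,
$$\Phi_{j-1}=P(Y_0<j\leq Y_1)\leq P(Y_1=j)+\Phi_j\leq21\,\Phi_j\,.\qedhere$$
\end{proof}

This lemma used the upward expression of the flux in~\eqref{flux}. We now
combine it with the downward one.

\begin{proposition}\label{upper}
For every $\eps>0$ there exists $\delta>0$ such that, asymptotically,
$$\Phi_0+P(0<\xi_0\leq\delta)\leq e^{-m(\psi-\eps)}\,.$$
\end{proposition}
\begin{proof}
For $t<\rho$, let $V(t)$ be the infimum of the costs of the paths from $\rho$ to
$t$, and let $V(t)=0$ for $t\geq\rho$. Then $V(0)=\psi$,
$V(t)\leq c(\rho,t)$, and
\begin{equation}\label{triangle}
\forall s,t\in[0,1]\qquad V(t)\leq V(s)+c(s,t)\,.
\end{equation}
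Indeed, this is trivial if $t\geq\rho$. If $s,t<\rho$, we add one step to a path
ending at $s$. If $t<\rho\leq s$, then $c(\rho,t)\leq c(s,t)$ by~\eqref{mono}.

Both $c(\delta,0)=-\ln(1-F(\delta))$ and $c(\rho,\rho-\delta)$ tend to $0$ with
$\delta$. We can thus fix $\theta\in\,]0,1[$ and $\delta\in\,]0,\rho/2[$ such that
\begin{equation}\label{choice}
(1-\theta)\psi+c(\delta,0)+c(\rho,\rho-\delta)+\delta\ln21<\eps\,.
\end{equation}
We set
$$W(j)=e^{\theta mV(j/m)}\,,\qquad
H=\max_{\delta m\leq j\leq m}\nu(j)W(j)\,,\qquad
c_0=\min_{\delta\leq t\leq\rho-\delta}c(t,t)\,.$$
The numbers $H$ and $c_0$ are positive.
Let $\delta m\leq j\leq(\rho-\delta)m$. For $j'\leq j<i$, the
inequalities~\eqref{mono} and~\eqref{triangle} give
$$c(i/m,j'/m)\geq c(i/m,j/m)\geq c_0\,,\qquad
W(j)\leq W(i)\,e^{\theta mc(i/m,j/m)}\,.$$
By lemma~\ref{ld}, asymptotically and uniformly in $j$,
\begin{equation}\label{key}
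\begin{aligned}
\Phi_jW(j)&=W(j)\sum_{i>j}\ \sum_{j'\leq j}P(Y_0=i,\,Y_1=j')\\
&\leq\sum_{i>j}\nu(i)W(i)\,e^{-(1-\theta)mc(i/m,j/m)+o(m)}\\
&\leq H\,e^{-(1-\theta)c_0m+o(m)}\leq H/21\,.
\end{aligned}
\end{equation}
Lemma~\ref{up} now shows that $\nu(j)W(j)<H$. The maximum defining $H$ is
therefore attained at some $j>(\rho-\delta)m$. For such a $j$ we have
$V(j/m)\leq c(\rho,\rho-\delta)$, whence $H\leq e^{mc(\rho,\rho-\delta)}$.

We apply~\eqref{key} to $J=\lceil\delta m\rceil$. Since
$V(J/m)\geq\psi-c(J/m,0)$ by~\eqref{triangle}, we obtain
$$\Phi_J\leq\frac H{W(J)}\leq
\exp\Big(-m\big(\theta\psi-c(\delta,0)-c(\rho,\rho-\delta)\big)+o(m)\Big)\,.$$
For the levels below $J$, lemma~\ref{up} alone gives
$$\Phi_0+\sum_{j=1}^J\nu(j)\leq20\sum_{j=0}^J\Phi_j\leq20(J+1)\,21^J\,\Phi_J\,,$$
and the result follows from~\eqref{choice}.
\end{proof}

\subsection{Lower bound on the flux}
Here it is enough to follow one nearly optimal path.

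\begin{proposition}\label{lower}
For every $\eps>0$ there exists $\delta>0$ such that, asymptotically,
$$\Phi_0\geq e^{-m(\psi+\eps)}\,P(|\xi_0-\rho|\leq\delta)\,.$$
\end{proposition}
\begin{proof}
Take a path $\rho=s_0,\dots,s_d=0$ of cost smaller than $\psi+\eps/2$, stopped
at its first visit to $0$. By continuity, there is $\delta\in\,]0,\rho[$ such
that the cost remains smaller than $\psi+\eps/2$ when $s_0$ is moved by at most
$\delta$. We apply lemma~\ref{ld} to each of the $d$ steps, using the Markov
property of $(X_n)_{n\geq0}$. Uniformly over the populations $x$ with
$|N_0(x)/m-\rho|\leq\delta$,
$$P_x\big(Y_k=\lfloor ms_k\rfloor\text{ for }1\leq k\leq d\big)
\geq e^{-m(\psi+\eps/2)+o(m)}\,.$$
On this event, asymptotically, $Y_{d-1}>0$ and $Y_d=0$. We integrate over $x$
with respect to the invariant measure, and we recall that
$P(Y_{d-1}>0,\,Y_d=0)=\Phi_0$.
\end{proof}

\subsection{Populations without the master sequence}
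Let $\tau=\inf\{\,n\geq0:Y_n>0\,\}$ be the discovery time of the master sequence.

\begin{lemma}\label{disc}
Let $\eps>0$. Asymptotically, every population $x$ with $N_0(x)=0$ satisfies
$E_x(\tau)\leq2\ell^2\kappa^\ell$ and, if $\alpha<+\infty$, also
$E_x(\tau)\geq\kappa^\ell e^{-\eps\ell}$.
\end{lemma}
\begin{proof}
Until time $\tau$ the parents are drawn uniformly. The law of $\tau$ is thus the
same as in the neutral model $\sigma=1$, which we use in this proof. We identify
$\cA$ with $\mathbb Z/\kappa\mathbb Z$ and we build this model in two stages.
First every individual picks a uniform parent, which defines the genealogy.
Then each letter of each child is obtained by adding an increment to the letter
of the parent. The increments are independent of each other and of the
genealogy. They are $0$ with probability $1-q$, and uniform among the non-zero
values otherwise.

Let $\beta=1-\kappa q/(\kappa-1)\in\,]0,1[\,$. The law of an increment is a
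mixture of the Dirac mass at $0$, with weight $\beta$, and of the uniform law on
$\cA$. For a sum of $n$ increments the weight becomes $\beta^n$. So, given the
genealogy, the letters of an individual of generation $n$ are independent, and
each agrees with $w^*$ with a probability between
$$\frac{1-\beta^n}\kappa\qquad\text{and}\qquad\frac{1+(\kappa-1)\beta^n}\kappa\,.$$
Note that $\ell\beta^{\ell^2}\leq\ell e^{-q\ell^2}\to0$.

For the upper bound we look at one individual of generation $\ell^2$.
Asymptotically, for every $x$,
$$P_x(\tau\leq\ell^2)\geq\kappa^{-\ell}\big(1-\beta^{\ell^2}\big)^\ell
\geq\kappa^{-\ell}/2\,.$$
By the Markov property $P_x(\tau>k\ell^2)\leq(1-\kappa^{-\ell}/2)^k$ for all
$k\geq0$, and so $E_x(\tau)\leq2\ell^2\kappa^\ell$.

For the lower bound, suppose that $\alpha<+\infty$. Fix $\eta>0$ with
$\eta a\alpha<\eps$, and set $L=\lceil\eta\ell\rceil$ and
$T=\lfloor\kappa^\ell/\ell^2\rfloor$. We mark one wrong locus in each member of
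$x$, and we let every child inherit the position of the mark of its parent.
Let $B$ be the event that no individual of the generations $1,\dots,L$ mutates
at its marked locus. Given the genealogy, $B$ requires $mL$ specified increments
to vanish, so $P_x(B)=(1-q)^{mL}$. On $B$ we have $\tau>L$. The $\ell-1$
unmarked letters of an individual involve none of these increments. Hence, given
the genealogy and $B$, an individual of generation $n$ equals $w^*$ with
probability at most
$$g_n=\Big(\frac{1+(\kappa-1)\beta^n}\kappa\Big)^{\ell-1}\,.$$
As $g_n$ decreases with $n$,
$$P_x(\tau\leq T\,|\,B)\leq m\sum_{L<n\leq T}g_n\leq m\ell^2g_L+mTg_{\ell^2}\,.$$
The right-hand side tends to $0$. Indeed $m=O(\ell)$ and
$g_{\ell^2}\sim\kappa^{1-\ell}$, while $g_L$ is exponentially small in $\ell$
because $\beta^L\to e^{-\eta a\kappa/(\kappa-1)}<1$. Thus, asymptotically,
$$E_x(\tau)\geq\frac T2\,(1-q)^{mL}=\kappa^\ell e^{-\eta a\alpha\ell+o(\ell)}
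\geq\kappa^\ell e^{-\eps\ell}\,.\qedhere$$
\end{proof}

\begin{proposition}\label{zero}
Let $\eps>0$. Asymptotically, $\nu(0)\leq2\ell^2\kappa^\ell\,\Phi_0$ and, if
$\alpha<+\infty$, also $\nu(0)\geq\kappa^\ell e^{-\eps\ell}\,\Phi_0$.
\end{proposition}
\begin{proof}
Let $u_n=P(Y_1=\cdots=Y_n=0)$. We have $u_1=\nu(0)$, and $u_n\to0$ as
$n\to\infty$ by irreducibility. Stationarity gives
$$u_n-u_{n+1}=P(Y_0>0,\ Y_1=\cdots=Y_n=0)\,.$$
Summing over $n\geq1$ and using the Markov property at time $1$, we obtain Kac's
identity
$$\nu(0)=E\big(1_{Y_0>0,\,Y_1=0}\ E_{X_1}(\tau)\big)\,.$$
The event in the indicator has probability $\Phi_0$, and on this event
lemma~\ref{disc} applies to $X_1$.
\end{proof}

\section{Synthesis}
By proposition~\ref{classes}, it is enough to find the limit in probability of
$\xi_0$.

If $\sigma e^{-a}\leq1$, then $\rho=0$ and $\psi(a)=0$, so we are in the first
case of the theorem. Proposition~\ref{two} gives $\xi_0\to0$, as required.
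We suppose from now on that $\sigma e^{-a}>1$. Then $\rho=\rho^*_0$, and
$0<\psi(a)<+\infty$ by lemma~\ref{psi}.

\medskip\noindent
$\bullet$ Let $\alpha\psi(a)<\ln\kappa$. Then $\alpha$ is finite, and we choose
$\eps>0$ such that $\alpha(\psi(a)+\eps)+\eps<\ln\kappa$.
By propositions~\ref{lower} and~\ref{zero}, and since $\nu(0)\leq1$, there is
$\delta>0$ such that, asymptotically,
$$P(|\xi_0-\rho|\leq\delta)\leq e^{m(\psi(a)+\eps)}\,\Phi_0
\leq e^{m(\psi(a)+\eps)}\,\kappa^{-\ell}e^{\eps\ell}\longrightarrow0\,.$$
Together with proposition~\ref{two}, this shows that $\xi_0\to0$.

\medskip\noindent
$\bullet$ Let $\alpha\psi(a)>\ln\kappa$, with $\alpha$ possibly infinite. We
choose $\eps\in\,]0,\psi(a)[$ such that $\alpha(\psi(a)-\eps)>\ln\kappa$.
By propositions~\ref{upper} and~\ref{zero}, there is $\delta>0$ such that,
asymptotically,
$$P(\xi_0\leq\delta)\leq2\ell^2\kappa^\ell\big(\Phi_0+P(0<\xi_0\leq\delta)\big)
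\leq2\ell^2\kappa^\ell e^{-m(\psi(a)-\eps)}\longrightarrow0\,.$$
Together with proposition~\ref{two}, this shows that $\xi_0\to\rho^*_0$.

\medskip\noindent
Theorem~\ref{main} is proved.\qed

\end{document}
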